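\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{mydef}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Gpp}{\Gamma^{\mathrm{pp}}}
\newcommand{\Dpp}{\Delta^{\mathrm{pp}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ric}{\mathrm{Ric}}

\title[The J-functional beyond the nef threshold]{Optimal lower bounds for the J-functional beyond the nef threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the optimal coercivity constant of Donaldson's J-functional on every compact K\"ahler surface, for every K\"ahler class and every twisting class. It is given by a formula that Sj\"ostr\"om Dyrefelt obtained under the assumption that the constant lies below the nef threshold. In each dimension $n\geq 3$ we show that this assumption cannot be removed from the corresponding formula, even on Fano manifolds. We also show that the analytic and algebraic stability thresholds of a K\"ahler manifold can be different. The main new tool is the construction, in every big class on a compact K\"ahler manifold, of a closed positive current supported on a closed pluripolar set. This settles a question of McCleerey.
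\end{abstract}

\maketitle

\section{Introduction}

\noindent By the work of Chen and Cheng \cite{CC21}, a K\"ahler class contains a constant scalar curvature K\"ahler (cscK) metric as soon as its K-energy is coercive. The K-energy is the sum of an entropy term and of Donaldson's J-functional \cite{Don99,Che00}, twisted by a form that in general has no sign. One is therefore led to ask for the exact rate of growth of the J-functional for an arbitrary twisting form.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$, let $\mathcal H$ be its space of K\"ahler potentials, and let $\theta$ be a smooth closed real $(1,1)$-form. We write $\E^\theta_\omega$ for the J-functional (see Section \ref{sec:setup}). Its critical points are the solutions of the J-equation
$$
\mathrm{Tr}_{\omega_\varphi}\theta=C_{\theta,\omega},\qquad C_{\theta,\omega}:=n\frac{[\theta]\cdot[\omega]^{n-1}}{[\omega]^n}.
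$$
Sj\"ostr\"om Dyrefelt \cite{SD20} introduced the \emph{stability threshold}
$$
\Gpp_\theta(\omega):=\sup\{\delta\in\R \;:\; \E^\theta_\omega-\delta(\mathrm I_\omega-\mathrm J_\omega)\text{ is bounded below on }\mathcal H\}
$$
and compared it with the numerical invariants
$$
\mathcal T([\theta],[\omega]):=\sup\{\delta\in\R:[\theta]-\delta[\omega]\text{ nef}\},\quad
\sigma([\theta],[\omega]):=\inf\{\delta\in\R:\delta[\omega]-[\theta]\text{ nef}\},
$$
$$
\Lambda_\theta(\omega):=\inf_V\frac{C_{\theta,\omega}\int_V\omega^p-p\int_V\theta\wedge\omega^{p-1}}{(n-p)\int_V\omega^p}.
$$
Here $V$ runs over the subvarieties of $X$ of dimension $0\le p\leq n-1$. His main results \cite[Theorems 2 and 5]{SD20} assume that
\begin{equation}\label{eq:hyp}
\Gpp_\theta(\omega)<\mathcal T([\theta],[\omega]).
\end{equation}
They state that $\Gpp_\theta(\omega)$ then equals $C_{\theta,\omega}-\sigma([\theta],[\omega])$ if $n=2$, and equals $\Lambda_\theta(\omega)$ in general. The second statement relies on the Lejmi--Sz\'ekelyhidi criterion \cite{LS15}, which is now a theorem \cite{Che21,DP21,Son20}.

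The role of \eqref{eq:hyp} is to make the class $[\theta]-\Gpp_\theta(\omega)[\omega]$ K\"ahler, so that the threshold can be read off from the solvability of an elliptic equation. Much more is now known about the J-equation for pairs of K\"ahler classes; see \cite{SSD26,Liu26a} for finiteness of optimal destabilizers and \cite{Fu26,Liu26b} for minimal slopes. When \eqref{eq:hyp} fails, one loses both ellipticity and convexity along geodesics. The closest result in that range which we know of is due to Hattori \cite{Hat21}. It says that on a polarized surface with a pseudoeffective rational twisting class, nefness of $C_{\theta,\omega}[\omega]-[\theta]$ implies semistability with respect to test configurations. This concerns the algebraic threshold, and we shall see that test configurations do not always compute $\Gpp_\theta(\omega)$.

Our first main result solves the problem for surfaces.

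\begin{thm}\label{thm:surfaces}
Let $(X,\omega)$ be any compact K\"ahler surface and $\theta$ any smooth closed real $(1,1)$-form on $X$. Then
\begin{equation}\label{eq:main}
\Gpp_\theta(\omega)=2\frac{[\theta]\cdot[\omega]}{[\omega]^2}-\sigma([\theta],[\omega]).
\end{equation}
In particular, $\E^\theta_\omega$ is coercive if and only if the class $C_{\theta,\omega}[\omega]-[\theta]$ is K\"ahler.
\end{thm}

\noindent The new range occurs naturally. For instance, if $[\theta]$ is the canonical class of a blowup, then $\mathcal T$ tends to $-\infty$ as the exceptional curve shrinks, while the right hand side of \eqref{eq:main} may stay positive (Section \ref{sec:blowup}).

To state an application, normalize $c_1(X)=[\Ric(\omega)]$, and let $\delta^A([\omega])$ be the optimal coercivity constant of the entropy \cite{Zha21}. On a surface it is at least $\frac32$ times Tian's alpha invariant.

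\begin{cor}\label{cor:csck}
A K\"ahler class $[\omega]$ on a compact K\"ahler surface $X$ contains a cscK metric if
$$
\delta^A([\omega])>2\frac{c_1(X)\cdot[\omega]}{[\omega]^2}+\sigma(-c_1(X),[\omega]).
$$
\end{cor}

\noindent Thus the second of the two conditions in \cite[Corollary 3]{SD20} is superfluous. On surfaces the same is true of the positivity of $-c_1(X)+\delta^A([\omega])[\omega]$ required in K.~Zhang's criterion \cite{Zha21}. For rational classes, criteria of this kind can also be obtained by combining \cite{Hat21} with C.~Li's work \cite{Li22}.

\subsection{Currents with pluripolar support}
Upper bounds for $\Gpp_\theta(\omega)$ usually come from potentials that degenerate along a subvariety. Formula \eqref{eq:main}, however, holds even on surfaces without curves. We use the following substitute for divisors.

\begin{thm}\label{thm:currents}
Let $X$ be a compact connected K\"ahler manifold, and let $\eta$ be a smooth closed real $(1,1)$-form whose class is big. Then there is an $\eta$-plurisubharmonic function $h\not\equiv-\infty$, continuous as a map $X\to[-\infty,\infty)$, such that
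$$
\eta+dd^ch=0\quad\text{on the open set }\{h>-\infty\}.
$$
If $\eta$ is a K\"ahler form, this open set is Stein.
\end{thm}

\noindent The current $\eta+dd^ch$ is supported on a closed pluripolar set. Such currents were studied by McCleerey \cite{McC21}, following Witt Nystr\"om \cite{WN19}, under the name \emph{plurisupported}. McCleerey asked whether their classes must lie in the real N\'eron--Severi space \cite[Question 1.7]{McC21}, and Theorem \ref{thm:currents} shows that they need not. In his proof of the transcendental Morse inequality, Tosatti \cite{Tos26} constructed in every K\"ahler class a current supported on a Lebesgue null set, and noted that the existence of plurisupported currents remained open.

\subsection{The formula in higher dimension}
Theorem \ref{thm:currents} gives an upper bound in every dimension. It is a transcendental version of the slope inequalities of \cite{RT06,LS15}.

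\begin{thm}\label{thm:upper}
Let $D\neq0$ be a pseudoeffective $(1,1)$-class on $X$. Then
\begin{equation}\label{eq:infslope}
\Gpp_\theta(\omega)\leq C_{\theta,\omega}-(n-1)\frac{[\theta]\cdot[\omega]^{n-2}\cdot D}{[\omega]^{n-1}\cdot D}.
\end{equation}
If $[\omega]-D$ is nef and $\alpha_x:=[\omega]-xD$, then also
\begin{equation}\label{eq:slope}
\Gpp_\theta(\omega)\leq\frac{\int_0^1\big(n[\theta]\cdot\alpha_x^{n-1}-C_{\theta,\omega}\,\alpha_x^n\big)\,dx}{n\int_0^1x\,D\cdot\alpha_x^{n-1}\,dx}.
\end{equation}
\end{thm}

\noindent After Theorem \ref{thm:surfaces} one might expect that $\Gpp_\theta(\omega)=\Lambda_\theta(\omega)$ without hypothesis, at least for algebraic classes. More modestly, in view of \cite{Hat21}, one might hope to replace the nef threshold in \eqref{eq:hyp} by the pseudoeffective threshold. Both statements are false.

\begin{thm}\label{thm:counter}
\begin{enumerate}
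\item For every $n\geq3$ there is a Fano manifold of dimension $n$, with an ample class $[\omega]$ and a big class $[\theta]$, both integral, such that $\Lambda_\theta(\omega)=0$ and $\Gpp_\theta(\omega)\leq-\frac12$.
\item On the flag threefold, $\Gpp_\theta(\omega)<\Lambda_\theta(\omega)$ for every K\"ahler class $[\omega]$ and every $[\theta]\notin\R[\omega]$.
\end{enumerate}
\end{thm}

\noindent Adding a multiple of $\omega$ to $\theta$ does not change $\Lambda_\theta(\omega)-\Gpp_\theta(\omega)$, so the two invariants also differ for pairs of ample classes. We do not obtain a replacement formula valid for all pairs when $n\geq3$.

\subsection{Comparison with the algebraic threshold}
Let $\Dpp_\theta(\omega)$ be the analogue of $\Gpp_\theta(\omega)$ defined by test configurations (Section \ref{sec:algebraic}). The two agree under \eqref{eq:hyp}, by \cite[Theorem 8]{SD20}. Here the hypothesis is needed already for surfaces.

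\begin{thm}\label{thm:algebraic}
Suppose that $X$ has no proper subvariety of positive dimension, as is the case for a very general complex torus. Then for every $[\theta]\notin\R[\omega]$,
$$
\Gpp_\theta(\omega)<\Dpp_\theta(\omega)=\Lambda_\theta(\omega)=C_{\theta,\omega}/n.
$$
\end{thm}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the standard results that we use. Theorem \ref{thm:currents} is proved in Section \ref{sec:currents}, and Theorems \ref{thm:upper} and \ref{thm:surfaces} in Section \ref{sec:bounds}. Section \ref{sec:applications} contains the proof of Corollary \ref{cor:csck} and the examples, including those of Theorem \ref{thm:counter}. Theorem \ref{thm:algebraic} is proved in Section \ref{sec:algebraic}, where we also compute the threshold on all complex tori.

\section{Preliminaries}\label{sec:prelim}

\subsection{Variational setup}\label{sec:setup}
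We write $dd^c=i\partial\bar\partial$, $\omega_\varphi=\omega+dd^c\varphi$ and $\mathcal H=\{\varphi\in C^\infty(X,\R):\omega_\varphi>0\}$, and we abbreviate plurisubharmonic to psh. The J-functional is determined by $\E^\theta_\omega(0)=0$ and
\begin{equation}\label{eq:variation}
\frac{d}{dt}\E^\theta_\omega(\varphi_t)=\frac1{[\omega]^n}\int_X\dot\varphi_t\,\big(n\theta\wedge\omega_{\varphi_t}^{n-1}-C_{\theta,\omega}\,\omega_{\varphi_t}^n\big).
\end{equation}
It is linear in $\theta$ and invariant under adding constants to $\varphi$. Moreover $\E^\omega_\omega=\mathrm I_\omega-\mathrm J_\omega\geq0$, where $\mathrm I_\omega$ and $\mathrm J_\omega$ are Aubin's functionals. The threshold $\Gpp_\theta(\omega)$ is finite and depends only on $[\theta]$ and $[\omega]$; see \cite[Sections 2 and 3]{SD20}. It is unchanged when $\theta$ and $\omega$ are multiplied by the same positive number, and
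\begin{equation}\label{eq:shift}
\Gpp_{a\theta+b\omega}(\omega)=a\Gpp_\theta(\omega)+b\qquad(a>0,\ b\in\R).
\end{equation}
The invariant $\Lambda_\theta(\omega)$ also satisfies \eqref{eq:shift}.

\subsection{Positivity}
We use the following facts from \cite{DP04,Bou04}.
\begin{itemize}
\item[(P1)] A nef class with positive top self-intersection is big.
\item[(P2)] If $\alpha$ is big, there is a modification $\pi:X'\to X$, with $X'$ smooth, such that $\pi^*\alpha$ is the sum of a K\"ahler class and the class of an effective $\R$-divisor.
\item[(P3)] On a compact K\"ahler surface, the nef cone and the pseudoeffective cone are dual. Every pseudoeffective class has a Zariski decomposition $P+N$, where $P$ is nef, $N$ is the class of an effective $\R$-divisor, $P\cdot N=0$ and $N^2\leq0$.
\end{itemize}

\subsection{Estimates for the $\bar\partial$-equation}
We need H\"ormander's theorem in two standard forms \cite[Chapter VIII]{Dem}. In both, $\vartheta$ is a smooth $\bar\partial$-closed $(0,1)$-form, $\Psi$ is a smooth weight, and the conclusion is that $\bar\partial v=\vartheta$ has a smooth solution with $\int|v|^2e^{-\Psi}\leq A\int|\vartheta|^2e^{-\Psi}$.
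\begin{itemize}
\item[(H1)] On a ball in $\mathbb C^n$ this holds for all psh $\Psi$, with $A$ depending only on the ball.
\item[(H2)] On a Stein manifold with a K\"ahler metric $\omega$, not necessarily complete, it holds with $A=1$ if $dd^c\Psi+\Ric(\omega)\geq\omega$.
\end{itemize}
Finally, if $v$ is smooth on a small geodesic ball $B(x,r)\subset X$, then the Bochner--Martinelli formula gives
\begin{equation}\label{eq:BM}
|v(x)|\leq A\Big(r^{-n}\|v\|_{L^2(B(x,r))}+r\sup_{B(x,r)}|\bar\partial v|\Big),
\end{equation}
with $A$ depending only on $(X,\omega)$.

\section{Construction of currents with pluripolar support}\label{sec:currents}

\noindent We look for solutions of $dd^ch=-\omega$ on larger and larger open subsets of $X$, with lower and lower boundary values. Inside a coordinate ball, a given solution can be approximated using logarithms of holomorphic functions, by the method of Duval--Sibony \cite{DS95} and Guedj \cite{Gue99}. The approximation has poles, so it takes much lower values than the original solution. The difficulty is to glue it back. We show that this can be done if one raises the boundary values by $\delta$ on a thin shell, and lowers them by $c_0\delta$ inside the shell. The constant $c_0$ is small, but it depends neither on the shell nor on the solution. Using many disjoint shells then gives a net gain everywhere. The iteration has some similarity with Wermer's local construction \cite{Wer82}.

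\subsection{Logarithmic sections}
Cover $X$ by finitely many small convex geodesic balls $U_\alpha$ on which $\omega=dd^c\phi_\alpha$. Write $\phi_\alpha-\phi_\beta=\re g_{\alpha\beta}$, with $g_{\alpha\beta}=-g_{\beta\alpha}$ holomorphic on $U_\alpha\cap U_\beta$. The sums $g_{\alpha\beta}+g_{\beta\gamma}+g_{\gamma\alpha}$ are purely imaginary constants. Fix a finite dimensional $\Q$-vector space $W\subset\R$, containing $1$, such that all these constants lie in $2\pi iW$. Put
$$
q:=\dim_\Q W,\qquad c_0:=\frac1{16nq}.
$$

\begin{mydef}
A \emph{logarithmic section} on an open set $\Omega\subset X$ is a family $G=(G_\alpha)$, where $G_\alpha$ is a section of the quotient sheaf $\mathcal O/2\pi iW$ over $\Omega\cap U_\alpha$, and $G_\alpha-G_\beta=g_{\alpha\beta}$. Its \emph{potential} $h_G$ is the function equal to $\re G_\alpha-\phi_\alpha$ on $\Omega\cap U_\alpha$, and to $-\infty$ outside $\Omega$. Given $\psi\in\mathcal H$, we call $G$ \emph{$\psi$-proper} if $\{h_G\geq\psi\}$ is compact.
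\end{mydef}

\noindent The model is the logarithm of a nowhere vanishing local section of a positive line bundle. Logarithmic sections form a sheaf, and holomorphic functions can be added to them. If $\Omega\subset U_\alpha$, then by the choice of $W$ a logarithmic section is the same thing as a single section $G_\alpha$ of $\mathcal O/2\pi iW$. On $\Omega$ the potential is smooth and satisfies $dd^ch_G=-\omega$. If $G$ is $\psi$-proper, then it is $\psi'$-proper for all $\psi'\geq\psi$, and $\max(h_G,\psi)$ is a continuous $\omega$-psh function on $X$.

\subsection{The gluing lemma}
Consider a holomorphic chart $z$, defined on an open subset of some $U_\alpha$, whose image contains the closed ball of radius $4$. Write $B_R=\{|z|<R\}\subset X$. Let $1<R<R'<2$, and let $S=\{R\leq|z|\leq R'\}$.

\begin{lem}\label{lem:glue}
Let $\delta>0$, and let $\psi,\psi'\in\mathcal H$ satisfy
$$
\psi'\geq\psi-c_0\delta\ \text{ on }B_R,\qquad\psi'\geq\psi+\delta\ \text{ on }S,\qquad\psi'\geq\psi\ \text{ on }X\setminus B_{R'}.
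$$
Let $G$ be a $\psi$-proper logarithmic section. Then for every $\varepsilon>0$ there is a $(\psi'+\varepsilon)$-proper logarithmic section $G'$ such that
\begin{equation}\label{eq:close}
\sup_X|\max(h_{G'},s)-\max(h_G,s)|\leq\varepsilon
\end{equation}
for every real number $s\geq\delta+\max(\sup_X\psi,\sup_X\psi')$.
\end{lem}

\begin{proof}
Fix $\tau>0$ with $14\tau\leq c_0\delta$ and $6\tau\leq\varepsilon$. In particular $\delta>100\tau$. Put
$$
h:=h_G,\qquad\rho:=\max(h-\psi,0),\qquad\Phi:=\phi_\alpha+\psi.
$$
The function $\rho$ is continuous on $X$, and where it is positive it is smooth with $dd^c\rho=-\omega_\psi$. The function $\Phi$ is psh on $U_\alpha$. Over subsets of $B_4$ we identify logarithmic sections with their $\alpha$-components, so that $\re G=\Phi+\rho$ on $Y:=B_4\cap\{\rho>0\}$.

The construction depends on a large integer $k$. Constants denoted by $A$ may depend on all other data, but not on $k$.

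\smallskip
\emph{Step 1: reduction to rational periods.} Let $Y':=B_3\cap\{\rho>\tau/2\}$, which is relatively compact in $Y$. We claim that there are $a_1,\dots,a_q\in W$ with
\begin{equation}\label{eq:weights}
a_j\geq\frac1{2q},\qquad\sum_ja_j=1,
\end{equation}
such that for all sufficiently divisible $k$ there are nowhere vanishing holomorphic functions $F_1,\dots,F_q$ on $Y'$ with
\begin{equation}\label{eq:F}
G=\sum_j\frac{a_j}k\log F_j\quad\text{in }\mathcal O/2\pi iW,\qquad\Big|\frac1k\log|F_j|-\Phi-\rho\Big|\leq\tau.
\end{equation}

The set $Y$ is Stein, since $-\log\rho-\log(16-|z|^2)$ is a strictly psh exhaustion. Let $w_1=1,w_2,\dots,w_q$ be a basis of $W$. The image of $G$ in $H^1(Y,2\pi iW)$ has the form $\sum w_\nu p_\nu$ with $p_\nu\in H^1(Y,2\pi i\Q)$. As $H^1(Y,\mathcal O)=0$, each $p_\nu$ is the image of a section $\Xi_\nu$ of $\mathcal O/2\pi i\Q$ over $Y$. Then $G-\sum w_\nu\Xi_\nu$ lifts to a holomorphic function on $Y$. Adding this function to $\Xi_1$, we obtain $G=\sum w_\nu\Xi_\nu$.

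The point $w=(w_1,\dots,w_q)$ lies in the hyperplane $\{x_1=1\}$ of $\R^q$. Take a small simplex of dimension $q-1$ in this hyperplane with barycentre $w$, and perturb its vertices slightly to rational points $\xi_1,\dots,\xi_q$ of the hyperplane. The barycentric coordinates $a_j$ of $w$ then satisfy \eqref{eq:weights}. They belong to $W$, because $w=\sum a_j\xi_j$ and the $\xi_j$ form a basis of $\Q^q$. The sections $\Theta_j:=\sum_\nu\xi_{j\nu}\Xi_\nu$ of $\mathcal O/2\pi i\Q$ satisfy $\sum a_j\Theta_j=G$. If the simplex is small enough, then $|\re\Theta_j-\re G|\leq\tau$ on $Y'$.

Cover $\overline{Y'}$ by finitely many Euclidean balls in $Y$, and lift each $\Theta_j$ to a holomorphic function on each ball. On overlaps, the lifts differ by finitely many constants in $2\pi i\Q$. Hence $F_j:=\exp(k\Theta_j)$ is well defined on $Y'$ for $k$ sufficiently divisible. This proves the claim.

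\smallskip
\emph{Step 2: approximation in the ball.} Let $\zeta:X\to[0,1]$ be smooth, with $\zeta=0$ where $\rho\leq\tau$ and $\zeta=1$ where $\rho\geq2\tau$. Then $\zeta F_j$ extends by zero to a smooth function on $B_3$, and $|F_j\bar\partial\zeta|\leq Ae^{k(\Phi+3\tau)}$. By (H1) there are functions $v_j$ on $B_3$ such that
$$
f_j:=\zeta F_j-v_j\ \text{ is holomorphic},\qquad\int_{B_3}|v_j|^2e^{-2k\Phi}\leq Ae^{6k\tau}.
$$
Apply the mean value inequality and Cauchy's estimates on balls of a fixed small radius, on which $\Phi$ and $\rho$ oscillate by at most $\tau$. This gives
\begin{equation}\label{eq:fbound}
|f_j|+|df_j|\leq Ae^{k(\Phi+\rho+4\tau)}\quad\text{on }B_{5/2}.
\end{equation}
If $\rho\geq3\tau$ at the centre of such a ball, then $v_j$ is holomorphic on the ball, so $|v_j|\leq Ae^{k(\Phi+4\tau)}$ at the centre. By \eqref{eq:F} it follows that $|f_j/F_j-1|\leq Ae^{-k(\rho-5\tau)}$ there. For large $k$ we can therefore use the principal branch of the logarithm to define a holomorphic function
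\begin{equation}\label{eq:u}
u:=\sum_j\frac{a_j}k\log\frac{f_j}{F_j}\quad\text{on }B_{5/2}\cap\{\rho>6\tau\},\qquad|u|\leq Ae^{-k(\rho-5\tau)}.
\end{equation}
Since $a_j\in W$, the expression $\widetilde G:=\sum_j\frac{a_j}k\log f_j$ is a logarithmic section on $B_{5/2}\setminus\{f_1\cdots f_q=0\}$. It equals $G+u$ on the domain of $u$. Its potential
$$
\tilde h=\sum_j\frac{a_j}k\log|f_j|-\phi_\alpha
$$
satisfies $\tilde h\leq\psi+\rho+5\tau$ for large $k$, by \eqref{eq:fbound}.

\smallskip
\emph{Step 3: gluing on a Stein open set.} Let $\lambda:X\to[0,1]$ be smooth, compactly supported in $B_{R'}$, and equal to $1$ near $\overline{B_R}$. Define continuous real functions on $X$ by
$$
\hat h:=\lambda\max(\tilde h,\psi-\delta)+(1-\lambda)(\psi+\rho),\qquad\hat\rho:=\hat h-\psi',
$$
and let $\widehat\Omega:=\{\hat\rho>0\}$. For large $k$, with $\lambda u$ extended by zero outside $B_{R'}$, we have
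\begin{equation}\label{eq:hhat}
\hat h\leq\psi+\rho+5\tau\ \text{ on }X,\qquad\hat h=h+\re(\lambda u)\ \text{ on }\{\rho>6\tau\}.
\end{equation}
As $\psi'\geq\psi+\delta$ on $S$, the first of these shows that
\begin{equation}\label{eq:shell}
\rho>\delta-5\tau\quad\text{on }S\cap\widehat\Omega.
\end{equation}
So $\widehat\Omega$ is the union of the three open sets
$$
\Omega_1=\widehat\Omega\cap B_R,\qquad\Omega_2=\widehat\Omega\cap\{\rho>6\tau\},\qquad\Omega_3=\widehat\Omega\setminus\overline{B_{R'}}.
$$
On $\Omega_1$ we have $\hat h=\tilde h$, because $\psi'>\psi-\delta$. On $\Omega_3$ we have $\rho>0$ and $\hat h=h$, because $\psi'\geq\psi$. Thus $\hat h$ is smooth on $\widehat\Omega$, and $\omega+dd^c\hat h$ vanishes on $\widehat\Omega\setminus S$. On $S\cap\widehat\Omega$ this form equals $dd^c\re(\lambda u)$, which tends to zero uniformly as $k\to\infty$ by \eqref{eq:u}, \eqref{eq:shell} and Cauchy's estimates. Hence for large $k$
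$$
dd^c(-\hat\rho)\geq\tfrac12\omega_{\psi'}\quad\text{and}\quad0<\hat\rho\leq A\qquad\text{on }\widehat\Omega.
$$
It follows that $-\log\hat\rho$ is a strictly psh exhaustion, so $\widehat\Omega$ is Stein.

Let $\vartheta$ be the smooth $\bar\partial$-closed form on $\widehat\Omega$ that equals $u\bar\partial\lambda$ on $\Omega_2$ and vanishes on $\Omega_1\cup\Omega_3$. By \eqref{eq:u} and \eqref{eq:shell}, $|\vartheta|\leq Ae^{-k(\delta-10\tau)}$. Choose $M>0$, independent of $k$, with $\frac M2\omega_{\psi'}+\Ric(\omega)\geq\omega$ on $X$. Applying (H2) with the uniformly bounded weight $-M\hat\rho$, we find a smooth function $v$ on $\widehat\Omega$ with
\begin{equation}\label{eq:v}
\bar\partial v=\vartheta,\qquad\|v\|_{L^2(\widehat\Omega)}\leq Ae^{-k(\delta-10\tau)}.
\end{equation}
The logarithmic sections $\widetilde G-v$ on $\Omega_1$, $G+(\lambda u-v)$ on $\Omega_2$, and $G-v$ on $\Omega_3$ agree on overlaps. They define a logarithmic section $\widehat G$ on $\widehat\Omega$, with potential $\hat h-\re v$.

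\smallskip
\emph{Step 4: a pointwise bound for the correction.} Put
$$
\Omega':=\{\hat\rho>\tau/4\},\qquad r_k:=e^{-k\delta/(2n)}.
$$
We claim that for large $k$ we have $B(x,r_k)\subset\widehat\Omega$ for all $x\in\Omega'$. It suffices to show that the oscillation of $\hat h$ on this ball tends to zero as $k\to\infty$, uniformly in $x\in\Omega'$.

Suppose first that $\rho(x)\geq7\tau$ or $x\notin B_{R'}$. For large $k$ the ball lies in $\{\rho>6\tau\}\cup\{\lambda=0\}$. On this set $|\hat h-(\psi+\rho)|\leq Ae^{-k\tau}$, so the assertion follows from the uniform continuity of $\psi+\rho$.

In the remaining case $\rho(x)<7\tau$, and $x\in B_R$ by \eqref{eq:shell}. For large $k$ we have $\lambda=1$ on $B(x,r_k)$, and \eqref{eq:fbound} gives
$$
|f_j|+|df_j|\leq e^{k(\Phi(x)+14\tau)}\quad\text{on }B(x,r_k).
$$
The numbers $y_j:=\Phi(x)+14\tau-\frac1k\log|f_j(x)|$ are therefore nonnegative. Since $\tilde h(x)>\psi'(x)\geq\psi(x)-c_0\delta$, they satisfy
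$$
\sum_ja_jy_j=\psi(x)-\tilde h(x)+14\tau\leq2c_0\delta.
$$
By \eqref{eq:weights}, $y_j\leq4qc_0\delta=\delta/(4n)$ for each $j$. Thus on $B(x,r_k)$ we have $|df_j|\leq e^{k\delta/(4n)}|f_j(x)|$, and hence $|f_j/f_j(x)-1|\leq e^{-k\delta/(4n)}$. So the oscillation of $\tilde h$, and with it that of $\hat h$, tends to zero uniformly. This proves the claim.

Now \eqref{eq:BM} and \eqref{eq:v} give
$$
\sup_{\Omega'}|v|\leq Ar_k^{-n}e^{-k(\delta-10\tau)}=Ae^{-k(\delta/2-10\tau)},
$$
which is at most $\tau/4$ for large $k$.

\smallskip
\emph{Step 5: conclusion.} Fix $k$ large, and let $G'$ be the restriction of $\widehat G$ to $\Omega'$. Then $|h_{G'}-\hat h|\leq\tau/4$ on $\Omega'$. So $\{h_{G'}\geq\psi'+\tau\}$ is a closed subset of the compact set $\{\hat\rho\geq3\tau/4\}\subset\Omega'$, and $G'$ is $(\psi'+\varepsilon)$-proper.

Let $s$ be as in the statement. By \eqref{eq:hhat}, $h_{G'}\leq\max(h,\psi)+6\tau\leq\max(h,s)+6\tau$ on $X$. Conversely, at a point where $h\geq s$ we have $\rho\geq\delta$, so $\hat h\geq h-\tau$ by \eqref{eq:u} and \eqref{eq:hhat}. Then $\hat\rho\geq\delta-\tau$, so the point lies in $\Omega'$, and $h_{G'}\geq h-2\tau$ there. These two estimates give \eqref{eq:close}.
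\end{proof}

\begin{rem}
The section $G'$ is again defined modulo the same group $2\pi iW$. This is what allows the lemma to be iterated with a fixed constant $c_0$, however complicated the topology of the domains becomes.
\end{rem}

\subsection{Proof of Theorem \ref{thm:currents}}
Assume first that $\eta=\omega$ is a K\"ahler form. Pick $x_0\in U_\alpha$. By Taylor's formula there is a holomorphic polynomial $G^0$ in local coordinates such that $\phi_\alpha-\re G^0$ has a strict local minimum, equal to $0$, at $x_0$. (The same local model appears in \cite[Proposition 2.1]{Tos26}.) Restricted to a small ball around $x_0$, it is a logarithmic section with $h_{G^0}(x_0)=0$, and it is $(-t_0)$-proper for some constant $t_0>0$.

Cover $X$ by the unit balls $B_1$ of $m$ charts as in Lemma \ref{lem:glue}, and choose an integer $m'\geq(m+1)/c_0$. Take $m'$ disjoint open intervals $I\Subset(1,2)$, and in each of them an interval $[R,R']$ with $R<R'$. For each chart and each $I$, choose a smooth function $b$ on $X$ as follows. It equals $-c_0$ for $|z|\leq\inf I$, increases with $|z|$ to the value $1$ at $|z|=R$, equals $1$ for $R\leq|z|\leq R'$, decreases to $0$ at $|z|=\sup I$, and vanishes on the rest of $X$.

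The $m'$ functions belonging to one chart have sum at most $1$ on $X$, and sum $-c_0m'\leq-(m+1)$ on the unit ball of that chart. If we list all these functions as $b_1,\dots,b_L$, where $L=mm'$, it follows that
$$
b_1+\dots+b_L\leq-2\quad\text{on }X.
$$
Fix $\delta>0$ so small that $\delta(b_1+\dots+b_l)\in\mathcal H$ for all $l\le L$, and that $d:=(L+2)\delta\leq t_0/2$.

Let $t\in\R$ and $0<\varepsilon\leq\delta$, and let $G$ be a $t$-proper logarithmic section. Put
$$
\psi_l:=t+\delta(b_1+\dots+b_l)+l\varepsilon/L,\qquad0\leq l\leq L.
$$
For $l=1,\dots,L$ in turn, apply Lemma \ref{lem:glue} with $\psi=\psi_{l-1}$, with $\psi'=\psi_{l-1}+\delta b_l$, and with error $\varepsilon/L$. All these functions are at most $t+(L+1)\delta$, and $\psi_L\leq t-\delta$. The result is therefore a $(t-\delta)$-proper section $G'$ which satisfies \eqref{eq:close} for all $s\geq t+d$.

The number $\delta$ does not depend on $t$ or $G$. Starting from $G^0$, we thus obtain sections $G^j$, with potentials $h_j$, such that $G^j$ is $(-t_0-j\delta)$-proper and
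$$
\sup_X|\max(h_{j+1},s)-\max(h_j,s)|\leq2^{-j-1}\delta\qquad\text{for }s\geq-t_0-j\delta+d.
$$
For every $s\in\R$, the functions $\max(h_j,s)$ are continuous and $\omega$-psh for large $j$, and they converge uniformly to a function $H_s$. We have $\max(H_s,s')=H_{s'}$ for $s'\geq s$. So $H_s$ decreases, as $s\to-\infty$, to a function $h$ with $\max(h,s)=H_s$ for all $s$. Taking $s=-t_0/2$ gives $H_s(x_0)\geq-\delta>s$, whence $h(x_0)>-\infty$. Thus $h$ is $\omega$-psh, and it is continuous as a map to $[-\infty,\infty)$.

On $\{h>s+1\}$ we have $\max(h_j,s)=h_j$ for large $j$, so $dd^ch=-\omega$ there. As $s$ is arbitrary, this equation holds on $\{h>-\infty\}$. That set is Stein, because $-h$ is a smooth strictly psh exhaustion.

Now let $[\eta]$ be big. By (P2) there is a modification $\pi:X'\to X$ with $\pi^*\eta+dd^cg=\omega'+[E]$. Here $\omega'$ is a K\"ahler form, $[E]$ is the current of integration along an effective $\R$-divisor, and $g$ is smooth apart from logarithmic poles along $E$. Let $h'$ be the function just constructed for $(X',\omega')$. Then $g+h'$ is $\pi^*\eta$-psh, so it equals $h\circ\pi$ for an $\eta$-psh function $h$. This function is continuous with values in $[-\infty,\infty)$, because $\pi$ is a quotient map. Finally, the current $\eta+dd^ch=\pi_*(\omega'+dd^ch'+[E])$ is supported in $\{h=-\infty\}$. \qed

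\section{Bounds for the stability threshold and proof of the main result}\label{sec:bounds}

\subsection{The upper bound}
We use Theorem \ref{thm:currents} to imitate the deformation to the normal cone of a divisor.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first prove \eqref{eq:slope}. Its denominator is positive, since $\alpha_x$ is K\"ahler for $0\le x<1$. Replacing $D$ by $(1-2\varepsilon)D+\varepsilon[\omega]$ and letting $\varepsilon\to0$, we may therefore assume that $D$ is big and that $[\omega]-D$ is K\"ahler. Choose a smooth form $\eta\in D$ with $\omega-\eta>0$, and let $h$ be given by Theorem \ref{thm:currents}.

Let $\chi:\R\to\R$ be smooth and convex, with $\chi(x)=0$ for $x\leq-1$ and $\chi(x)=x$ for $x\geq1$. Put
$$
\varphi_t:=\chi(h+t),\qquad y:=\dot\varphi_t=\chi'(h+t)\in[0,1].
$$
These functions have compact support in $\{h>-\infty\}$, and so are smooth on $X$. Moreover $y\to1$ almost everywhere as $t\to\infty$. We have
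$$
\omega_{\varphi_t}=(\omega-y\eta)+i\partial y\wedge\bar\partial h.
$$
The first term is positive. The second equals $\chi''(h+t)\,i\partial h\wedge\bar\partial h$, so it is semipositive and has square zero. In particular $\varphi_t\in\mathcal H$.

If $F$ is a polynomial with $F(0)=0$ and $\Psi$ is a smooth closed $(n-1,n-1)$-form, then Stokes' theorem gives
$$
\int_XF'(y)\,i\partial y\wedge\bar\partial h\wedge\Psi=\int_XF(y)\,\eta\wedge\Psi\ \xrightarrow[t\to\infty]{}\ \Big(\int_0^1F'(x)\,dx\Big)D\cdot[\Psi].
$$
Let $\Theta$ be a smooth closed $(n-k,n-k)$-form. Expanding in powers of $y$, we deduce that
$$
\lim_{t\to\infty}\int_Xy\,\omega_{\varphi_t}^k\wedge\Theta=\alpha_1^k\cdot[\Theta]+k\int_0^1x\,D\cdot\alpha_x^{k-1}\cdot[\Theta]\,dx=\int_0^1\alpha_x^k\cdot[\Theta]\,dx.
$$
Inserting this in \eqref{eq:variation} yields
$$
\lim_{t\to\infty}\frac{\E^\theta_\omega(\varphi_t)}t=\frac1{[\omega]^n}\int_0^1\big(n[\theta]\cdot\alpha_x^{n-1}-C_{\theta,\omega}\,\alpha_x^n\big)\,dx.
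$$
For $\theta=\omega$ the integrand equals $nx\,D\cdot\alpha_x^{n-1}$. So if $\E^\theta_\omega-\delta\E^\omega_\omega$ is bounded below, then $\delta$ is at most the right hand side of \eqref{eq:slope}.

To obtain \eqref{eq:infslope}, apply \eqref{eq:slope} to $cD$ for small $c>0$. Up to $O(c^2)$, the numerator is
$$
\frac{nc}2\big(C_{\theta,\omega}[\omega]^{n-1}-(n-1)[\theta]\cdot[\omega]^{n-2}\big)\cdot D,
$$
and the denominator is $\frac{nc}2[\omega]^{n-1}\cdot D$. Now let $c\to0$.
\end{proof}

\subsection{The lower bound for surfaces}
In this subsection $n=2$. Since $\E^\theta_\omega$ need not be convex along geodesics, we join a potential to $0$ by a different path. It is a smooth version of the family of $\omega$-psh envelopes of $\min(\varphi+s,0)$, in the spirit of \cite{Ber19,GLZ19}. We estimate the derivative of the functional along this path by means of an auxiliary Monge--Amp\`ere equation, as in the proof of the Khovanskii--Teissier inequalities in \cite{Dem93}.

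\begin{lem}\label{lem:aux}
Let $\eta$ be a smooth closed real $(1,1)$-form with $[\eta]\cdot[\omega]>0$, and let $\mu$ be a smooth positive volume form with $\int_X\mu<[\eta]^2$. Then there are a K\"ahler form $\chi$ and an $\eta$-psh function $g$ such that
$$
\sup_Xg=0,\qquad\eta+dd^cg\geq\chi,\qquad\chi^2\geq\mu.
$$
\end{lem}

\begin{proof}
By the Hodge index theorem, $[\eta]$ has nonnegative intersection with every nef class. By (P3) it is pseudoeffective, and its Zariski decomposition $P+N$ satisfies $P^2\geq[\eta]^2$. By (P1), $P-c[\omega]$ is pseudoeffective for some $c>0$. For small $s>0$ the K\"ahler class $K=(1-s)P+sc[\omega]$ has $K^2>\int_X\mu$. Yau's theorem \cite{Yau78} then gives a K\"ahler form $\chi\in K$ with $\chi^2\geq\mu$. The class $[\eta]-K=s(P-c[\omega])+N$ contains a closed positive current $T$, and we define $g$ by $\eta+dd^cg=\chi+T$ and $\sup_Xg=0$.
\end{proof}

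\begin{prop}\label{prop:lower}
If the class $C_{\theta,\omega}[\omega]-[\theta]$ is K\"ahler, then $\Gpp_\theta(\omega)\geq0$.
\end{prop}

\begin{proof}
Intersecting this class with $[\omega]$ shows that $C_{\theta,\omega}>0$. After rescaling, and changing $\theta$ within its class, we may assume that
$$
[\omega]^2=1,\qquad C_{\theta,\omega}=1,\qquad\theta=\omega-\beta,
$$
where $\beta$ is a K\"ahler form. Then $[\beta]\cdot[\omega]=\frac12$. Fix $0<\varepsilon<1$. It suffices to show that $\E^{\theta+\varepsilon\omega}_\omega$ is bounded below.

\smallskip
\emph{Step 1: the path.} Let $\varphi\in\mathcal H$. By the Aubin--Yau theorem, for each $t\in[0,1]$ there is a unique $u=u_t\in\mathcal H$ such that
$$
\omega_u^2=\mu+\nu,\qquad\text{where }\ \mu:=te^u\omega^2,\quad\nu:=(1-t)e^{u-\varphi}\omega_\varphi^2.
$$
It depends smoothly on $t\in[0,1]$ by the implicit function theorem, and $u_0=\varphi$, $u_1=0$. For $0<t<1$ put
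$$
\kappa:=\frac1{t(1-t)},\qquad w:=\frac1{1-t}-\dot u,\qquad m:=\int_X\mu\in(0,1).
$$
Differentiating in $t$ gives
\begin{equation}\label{eq:lin}
\dot\mu=(\kappa-w)\mu,\qquad\dot\nu=-w\nu,\qquad-2\,dd^cw\wedge\omega_u=\dot\mu+\dot\nu.
\end{equation}
Evaluating the last equation at a minimum and at a maximum of $w$ shows that $0\leq w\leq\kappa$. So $\dot\nu\leq0$, and $\mu$ increases with $t$ from $0$ to $\omega^2$. In particular
\begin{equation}\label{eq:mudot}
0\leq\dot\mu\leq\kappa\,\omega^2.
\end{equation}
Integrating \eqref{eq:lin} over $X$ gives
\begin{equation}\label{eq:masses}
\int_Xw\,\mu=\kappa m-\dot m,\qquad\int_Xw\,\omega_u^2=\kappa m.
\end{equation}

\smallskip
\emph{Step 2: the derivative of the functional.} Fix $t\in(0,1)$, and put
$$
\eta:=\theta+\varepsilon\omega+m\beta=(1+\varepsilon)\omega-(1-m)\beta.
$$
Since $w\leq\kappa$ and $\beta>0$, we have $2\int_Xw\,\beta\wedge\omega_u\leq\kappa$. Together with \eqref{eq:variation} and \eqref{eq:masses}, this gives
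\begin{equation}\label{eq:deriv}
\begin{split}
-\frac d{dt}\E^{\theta+\varepsilon\omega}_\omega(u_t)&=\int_Xw\,\big(2(\theta+\varepsilon\omega)\wedge\omega_u-(1+2\varepsilon)\omega_u^2\big)\\
&\geq2\int_Xw\,\eta\wedge\omega_u-2(1+\varepsilon)\kappa m.
\end{split}
\end{equation}
We have $[\eta]\cdot[\omega]>0$, and
$$
[\eta]^2>(1+\varepsilon)(m+\varepsilon)=(1+\varepsilon)^2m+\varepsilon(1+\varepsilon)(1-m)\geq\ell^2m,
$$
where $\ell:=1+\varepsilon+\frac\varepsilon3(1-m)\leq3$. Let $\chi$ and $g$ be given by Lemma \ref{lem:aux} for the form $\eta$ and the volume form $\ell^2\mu$. As $\chi^2\geq\ell^2\mu$ and $\omega_u^2\geq\mu$, the inequality between arithmetic and geometric means gives $\chi\wedge\omega_u\geq\ell\mu$. Integrate by parts using \eqref{eq:lin}, and note that $w\geq0$ and $g\dot\nu\geq0$. We obtain
\begin{equation}\label{eq:key}
\begin{split}
2\int_Xw\,\eta\wedge\omega_u&=2\int_Xw\,(\eta+dd^cg)\wedge\omega_u+\int_Xg\,(\dot\mu+\dot\nu)\\
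&\geq2\ell(\kappa m-\dot m)+\int_Xg\,\dot\mu.
\end{split}
\end{equation}

\smallskip
\emph{Step 3: the error term.} Since $\eta\leq2\omega$, the function $g$ is $2\omega$-psh. Such functions with supremum $0$ form a bounded subset of $L^3(\omega^2)$. Hence $\|g\|_{L^3}\leq A$, with $A$ depending only on $(X,\omega)$. By \eqref{eq:mudot} and the inequalities of H\"older and Young,
$$
\int_X|g|\,\dot\mu\leq A\kappa^{1/3}\dot m^{2/3}\leq\frac\varepsilon3\kappa m(1-m)+\frac{A^{3/2}\,\dot m}{\sqrt{\varepsilon m(1-m)}}.
$$
Now combine this with \eqref{eq:deriv} and \eqref{eq:key}. Since $2(\ell-1-\varepsilon)\kappa m=\frac{2\varepsilon}3\kappa m(1-m)$, we find
$$
-\frac d{dt}\E^{\theta+\varepsilon\omega}_\omega(u_t)\geq-6\dot m-\frac{A^{3/2}\,\dot m}{\sqrt{\varepsilon m(1-m)}}.
$$
As $t$ runs from $0$ to $1$, the mass $m$ increases from $0$ to $1$. Integration therefore gives
$$
\E^{\theta+\varepsilon\omega}_\omega(\varphi)\geq-6-\pi A^{3/2}\varepsilon^{-1/2},
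$$
and the right hand side does not depend on $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surfaces}}
Write $C=C_{\theta,\omega}$, $\sigma=\sigma([\theta],[\omega])$ and $\Gamma=\Gpp_\theta(\omega)$. By \eqref{eq:infslope}, the class $(C-\Gamma)[\omega]-[\theta]$ has nonnegative intersection with every pseudoeffective class. It is nef by (P3), so $\Gamma\leq C-\sigma$.

Conversely, let $\gamma<C-\sigma$ and $\theta'=\theta-\gamma\omega$. Then $C_{\theta',\omega}=C-2\gamma$, and the class
$$
C_{\theta',\omega}[\omega]-[\theta']=(C-\gamma)[\omega]-[\theta]
$$
is K\"ahler. Proposition \ref{prop:lower} and \eqref{eq:shift} give $\Gamma\geq\gamma$. Hence $\Gamma=C-\sigma$. This number is positive exactly when $C[\omega]-[\theta]$ is K\"ahler. \qed

\section{Applications part I: cscK metrics and examples}\label{sec:applications}

\subsection{Proof of Corollary \ref{cor:csck}}
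By the Chen--Tian formula \cite{Che00}, the K-energy equals $\mathrm H_\omega+\E_\omega^{-\Ric(\omega)}$, where $\mathrm H_\omega$ is the entropy. By definition, $\delta^A([\omega])$ is the supremum of the $\delta$ for which $\mathrm H_\omega-\delta(\mathrm I_\omega-\mathrm J_\omega)$ is bounded below. In view of Theorem \ref{thm:surfaces}, the hypothesis says that $\delta^A([\omega])+\Gpp_{-\Ric(\omega)}(\omega)>0$. So the K-energy is coercive, and a cscK metric exists by \cite{CC21}. \qed

\subsection{Example I: A non-minimal surface}\label{sec:blowup}
Let $X$ be the blowup at one point of a product of two curves of genus $2$. Let $E$ be the exceptional curve, let $f_1,f_2$ be the pullbacks of the two fibre classes, and let $K=2(f_1+f_2)$. Then $K^2=8$ and $K_X=K+E$.

The class $xK-yE$ is nef if and only if $0\leq y\leq2x$. Necessity follows by intersecting with the curves $E$ and $f_1-E$. For sufficiency, note that $K$ is nef, and that the effective divisor $K-2E=2(f_1-E)+2f_2$ is nonnegative on its components.

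For $0<t<2$ the class $[\omega_t]=K-tE$ is K\"ahler, and we find $\sigma(K_X,[\omega_t])=3/(2-t)$. Hence
$$
\mathcal T(K_X,[\omega_t])=-\frac1t,\qquad\Gpp_{K_X}(\omega_t)=\frac{t^2-12t+8}{(8-t^2)(2-t)}.
$$
For $0<t<6-2\sqrt7$ the hypothesis \eqref{eq:hyp} fails. In this range the energy part of the K-energy is coercive by itself, although $K_X$ is not nef, and $[\omega_t]$ contains a cscK metric. The threshold tends to $\frac12$ as $t\to0$, so the divergence described for blowups in Example II of the arXiv version of \cite{SD20} does not take place here.

\subsection{Example II: The blowup of a quadric along a line}
\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $X$ be the blowup of a smooth quadric threefold along a line. Let $L$ be the pullback of the hyperplane class, $E$ the exceptional divisor, and $H=L-E$. Projection from the line gives a morphism $X\to\PP^2$, and $H$ is the pullback of the class of a line. The nef cone is spanned by $L$ and $H$, and $-K_X=2L+H$ is ample. The intersection numbers are
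$$
L^3=2,\qquad L^2H=2,\qquad LH^2=1,\qquad H^3=0.
$$
Intersecting with $H^2$ and $L^2$ shows that the class of every effective divisor is a nonnegative combination of $E$ and $H$. Take
$$
[\omega]=L+H,\qquad[\theta]=13E+4H=4L+9E.
$$
Then $[\omega]$ is ample and $[\theta]$ is big. We have $[\omega]^3=11$ and $[\theta]\cdot[\omega]^2=55$, so $C_{\theta,\omega}=15$.

The numerator in the definition of $\Lambda_\theta(\omega)$ is positive for points. It is positive for curves, since $15[\omega]-[\theta]=2L+24H$ is ample. For divisors we compute
$$
(15[\omega]^2-2[\theta]\cdot[\omega])\cdot H=60-60=0,\qquad(15[\omega]^2-2[\theta]\cdot[\omega])\cdot E=45+10>0.
$$
Hence $\Lambda_\theta(\omega)=0$. On the other hand, $[\omega]-H=L$ is nef, and for $\alpha_x=[\omega]-xH$ we have
$$
3[\theta]\cdot\alpha_x^2-15\alpha_x^3=3(55-60x+13x^2)-15(11-12x+3x^2)=-6x^2
$$
and $H\cdot\alpha_x^2=4-2x$. So \eqref{eq:slope} with $D=H$ gives $\Gpp_\theta(\omega)\leq-2/4=-\frac12$.

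For $n>3$ take $X\times\PP^{n-3}$, and add to both $\omega$ and $\theta$ the same Fubini--Study form in the hyperplane class of the second factor. On potentials pulled back from $X$, the functionals $\E^\theta_\omega$ and $\E^\omega_\omega$ are unchanged, by \eqref{eq:variation}. So the threshold is still at most $-\frac12$.

The class of any subvariety of the product is a nonnegative combination of classes $V'\times\PP^j$, with $V'\subseteq X$ a subvariety. One sees this by intersecting with general linear subspaces of the second factor and projecting to $X$. For $V=V'\times\PP^j$ with $\dim V'=p'$, the numerator in the definition of $\Lambda$, divided by $\int_V\omega^{p'+j}$, equals
$$
\Big(15-p'\frac{\int_{V'}\theta\wedge\omega^{p'-1}}{\int_{V'}\omega^{p'}}\Big)+(n-3-j).
$$
This is nonnegative, and it vanishes for $V'\in|H|$ and $j=n-3$. Hence $\Lambda=0$ on the product as well.
\end{proof}

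\subsection{Example III: The flag threefold}
\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Let $X\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(1,1)$, with hyperplane classes $H_1,H_2$. These span both the nef cone and the effective cone, and $H_1^3=H_2^3=0$, $H_1^2H_2=H_1H_2^2=1$. Write $[\omega]=aH_1+bH_2$ with $a,b>0$. By \eqref{eq:shift} and symmetry we may assume that $[\theta]=H_1$. Then
$$
[\omega]^3=3ab(a+b),\qquad C_{\theta,\omega}=\frac1a+\frac1{a+b}.
$$
For a curve $V$ we have $\int_V\theta\leq a^{-1}\int_V\omega$. So the quotient defining $\Lambda_\theta(\omega)$ is at least $\frac1{2(a+b)}$ for curves, and the same bound holds for points. For divisors in the classes $H_1$ and $H_2$, the quotient equals, respectively,
$$
C_{\theta,\omega}-\frac2{2a+b}>\frac1{a+b}\qquad\text{and}\qquad\frac b{(a+b)(a+2b)}<\frac1{2(a+b)}.
$$
For any other divisor it lies between these two values, so the second one is $\Lambda_\theta(\omega)$.

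Now apply \eqref{eq:slope} with $D=bH_2$. Writing $\alpha_x=aH_1+yH_2$ with $y=b(1-x)$, we have
$$
3[\theta]\cdot\alpha_x^2-C_{\theta,\omega}\,\alpha_x^3=\frac{3ay(b-y)}{a+b},\qquad3x\,D\cdot\alpha_x^2=3a(b-y)(a+2y).
$$
Integrating over $0\leq y\leq b$ gives
\[
\Gpp_\theta(\omega)\leq\frac b{(a+b)(3a+2b)}<\frac b{(a+b)(a+2b)}=\Lambda_\theta(\omega).\qedhere
\]
\end{proof}

\begin{rem}
If $a=1$ in this example, then $\mathcal T=0$ and $\sigma=1$, while $\Lambda_\theta(\omega)\to0$ as $b\to0$. So the equality $\Gpp_\theta(\omega)=\Lambda_\theta(\omega)$ can fail arbitrarily close to the range \eqref{eq:hyp}.
\end{rem}

\section{Applications part II: The algebraic threshold and complex tori}\label{sec:algebraic}

\noindent We use test configurations $(\mathcal X,\mathcal A)$ for $(X,[\omega])$ in the sense of \cite{SD18,DR17}. After pulling back, we may assume that $\mathcal X$ is smooth and dominates $X\times\PP^1$. Let $\pi:\mathcal X\to X$ be the induced map. Then $\mathcal A=\pi^*[\omega]+[F]$, where $F$ is an $\R$-divisor supported on the central fibre. The slope at infinity of $\E^\theta_\omega$ along the associated ray is
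$$
\mathbf E^\theta_\omega(\mathcal X,\mathcal A)=\frac1{[\omega]^n}\Big(\pi^*[\theta]\cdot\mathcal A^n-\frac{C_{\theta,\omega}}{n+1}\mathcal A^{n+1}\Big),
$$
see \cite{SD18}. The algebraic threshold $\Dpp_\theta(\omega)$ is the infimum of $\mathbf E^\theta_\omega/\mathbf E^\omega_\omega$ over the test configurations with $\mathbf E^\omega_\omega>0$. Such test configurations always exist, an example being the deformation to the normal cone of a point.

\begin{prop}\label{prop:rigid}
On any compact K\"ahler manifold, $\Gpp_\theta(\omega)\leq C_{\theta,\omega}/n$, with equality if and only if $[\theta]\in\R[\omega]$.
\end{prop}

\begin{proof}
By \eqref{eq:shift} we may assume that $C_{\theta,\omega}=0$. If $[\theta]=0$, the threshold is $0$. Otherwise $[\theta]^2\cdot[\omega]^{n-2}<0$ by the Hodge index theorem. For small $\varepsilon>0$ the class $D=[\omega]-\varepsilon[\theta]$ is K\"ahler, and \eqref{eq:infslope} gives
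\[
\Gpp_\theta(\omega)\leq(n-1)\,\varepsilon\,\frac{[\theta]^2\cdot[\omega]^{n-2}}{[\omega]^n}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Only points contribute to $\Lambda_\theta(\omega)$, so it equals $C_{\theta,\omega}/n$. Let $(\mathcal X,\mathcal A)$ be as above. Adding a multiple of the central fibre to $F$ changes neither $\mathbf E^\theta_\omega$ nor $\mathbf E^\omega_\omega$. We may thus assume that $F$ does not contain the strict transform of $X\times\{0\}$. Each component of $F$ is then mapped by $\pi$ to a proper subvariety of $X$, that is, to a point. Consequently $\pi^*[\theta]\cdot\mathcal A^n=\pi^*[\omega]\cdot\mathcal A^n=0$, and
$$
\mathbf E^\theta_\omega(\mathcal X,\mathcal A)=\frac{C_{\theta,\omega}}n\,\mathbf E^\omega_\omega(\mathcal X,\mathcal A).
$$
Hence $\Dpp_\theta(\omega)=C_{\theta,\omega}/n$, and Proposition \ref{prop:rigid} concludes the proof.
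\end{proof}

\noindent On a torus the analytic threshold can be computed in every dimension.

\begin{cor}
Let $X$ be a complex torus, and let $\omega$ and $\theta$ be translation invariant. Then $\Gpp_\theta(\omega)$ is the smallest eigenvalue of $\theta$ with respect to $\omega$.
\end{cor}

\begin{proof}
Choose linear coordinates in which $\omega=\sum i\,dz_j\wedge d\bar z_j$ and $\theta=\sum\lambda_j\,i\,dz_j\wedge d\bar z_j$, with $\lambda_1\leq\dots\leq\lambda_n$. Taking $D=[i\,dz_1\wedge d\bar z_1]$ in \eqref{eq:infslope} gives $\Gpp_\theta(\omega)\leq\lambda_1$. For $\delta<\lambda_1$ the form $\theta-\delta\omega$ is K\"ahler, and $\omega$ solves the corresponding J-equation. So $\E^{\theta-\delta\omega}_\omega$ is bounded below \cite{SW08,CS17}, and $\Gpp_\theta(\omega)\geq\delta$.
\end{proof}

\noindent Thus on a very general torus the analytic threshold is the least of the eigenvalues, while the algebraic threshold is their mean.

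\begin{thebibliography}{Liu26b}

\bibitem[Ber19]{Ber19} R.~J. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019).

\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{37} (2004).

\bibitem[Che21]{Che21} G. Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021).

\bibitem[Che00]{Che00} X.~X. Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), no. 12.

\bibitem[CC21]{CC21} X.~X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): Existence results}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[CS17]{CS17} T.~C. Collins and G. Sz\'ekelyhidi, \emph{Convergence of the J-flow on toric manifolds}, J. Differential Geom. \textbf{107} (2017).

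\bibitem[DP21]{DP21} V.~V. Datar and V.~P. Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem[Dem93]{Dem93} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993).

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem[DR17]{DR17} R. Dervan and J. Ross, \emph{K-stability for K\"ahler manifolds}, Math. Res. Lett. \textbf{24} (2017).

\bibitem[Don99]{Don99} S.~K. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. \textbf{3} (1999).

\bibitem[DS95]{DS95} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995).

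\bibitem[Fu26]{Fu26} X. Fu, \emph{On the Datar--Mete--Song minimal slope conjecture}, arXiv:2608.01198.

\bibitem[Gue99]{Gue99} V. Guedj, \emph{Approximation of currents on complex manifolds}, Math. Ann. \textbf{313} (1999).

\bibitem[GLZ19]{GLZ19} V. Guedj, C.~H. Lu and A. Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. \textbf{113} (2019).

\bibitem[Hat21]{Hat21} M. Hattori, \emph{A decomposition formula for J-stability and its applications}, arXiv:2103.04603.

\bibitem[LS15]{LS15} M. Lejmi and G. Sz\'ekelyhidi, \emph{The J-flow and stability}, Adv. Math. \textbf{274} (2015).

\bibitem[Li22]{Li22} C. Li, \emph{Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem[Liu26a]{Liu26a} J. Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the J-equation}, arXiv:2609.14713.

\bibitem[Liu26b]{Liu26b} J. Liu, \emph{The J-equation at the birational minimal slope}, arXiv:2609.28411.

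\bibitem[McC21]{McC21} N. McCleerey, \emph{Plurisupported currents on compact K\"ahler manifolds}, arXiv:2106.12017.

\bibitem[RT06]{RT06} J. Ross and R. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. \textbf{72} (2006).

\bibitem[SSD26]{SSD26} P. Sivaram and Z. Sj\"ostr\"om Dyrefelt, \emph{Finiteness and rigidity of optimal destabilizing subvarieties for the J-equation}, arXiv:2608.31122.

\bibitem[SD18]{SD18} Z. Sj\"ostr\"om Dyrefelt, \emph{K-semistability of cscK manifolds with transcendental cohomology class}, J. Geom. Anal. \textbf{28} (2018).

\bibitem[SD20]{SD20} Z. Sj\"ostr\"om Dyrefelt, \emph{Optimal lower bounds for Donaldson's J-functional}, Adv. Math. \textbf{374} (2020), 107271; arXiv:1907.01486.

\bibitem[Son20]{Son20} J. Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

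\bibitem[SW08]{SW08} J. Song and B. Weinkove, \emph{On the convergence and singularities of the J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. \textbf{61} (2008).

\bibitem[Tos26]{Tos26} V. Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[Wer82]{Wer82} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982).

\bibitem[WN19]{WN19} D. Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S. Boucksom, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\bibitem[Zha21]{Zha21} K. Zhang, \emph{Continuity of delta invariants and twisted K\"ahler--Einstein metrics}, Adv. Math. \textbf{388} (2021); arXiv:2003.11858.

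\end{thebibliography}

\end{document}
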